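\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathsf d}
\newcommand{\bt}{\mathbf t}
\newcommand{\p}{\partial}
\newcommand{\row}{\mathsf 1^{\mathsf t}}

\title{The KP hierarchy for the Gaudin master $T$-operator\\ from symmetric tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alexandrov, Leurent, Tsuboi and Zabrodin that the master $T$-operators of the twisted $gl(N)$ Gaudin model commute and obey the KP bilinear identity. Conjugation invariance implies that a bilinear relation between $T$-operators need only be checked on symmetric tensors, with all marked points coinciding. There the operators act by explicit contour integrals, and the identity follows by interchanging two integration variables.
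\end{abstract}

\noindent Keywords: Gaudin model, master $T$-operator, KP hierarchy, matrix derivative, symmetric tensors.

\section{Introduction}

Three kinds of objects appear in this note:
\begin{itemize}
\item[(i)] the $T$-operators of the $gl(N)$ Gaudin model with twist matrix $h$, marked points $x_1,\dots,x_n$ and spectral parameter $x$;
\item[(ii)] their eigenvalues on symmetric tensors at $x=x_1=\dots=x_n$;
\item[(iii)] tau-functions of the Kadomtsev--Petviashvili (KP) hierarchy.
\end{itemize}
The passage from (i) to (iii) is the main theorem of Alexandrov, Leurent, Tsuboi and Zabrodin \cite{ALTZ}: the generating function of the $T$-operators, called the master $T$-operator, is a tau-function with values in a commutative algebra. We prove this theorem by going through (ii).

Three proofs are given in \cite{ALTZ}. Two of them establish an exchange relation, deduce a quantum Giambelli formula from it, and then appeal to Sato's description of tau-functions. In the first, the exchange relation is a limit of the corresponding result for spin chains \cite{AKLTZ}. That result rests on the Cherednik--Bazhanov--Reshetikhin formula; see \cite{KV} for a proof of the formula and \cite{Tsuboi} for a recent account of this route. In the second, the exchange relation comes from the Murnaghan--Nakayama rule and a long calculation with permutations. The third proof takes commutativity as known and uses two triangular decompositions of an integral over complex matrices. For $h=0$, Karp and Purbhoo \cite{KP} found an independent proof based on the combinatorics of permutations and symmetric functions. Their operators were identified with those of \cite{ALTZ} by Karp, Mukhin and Tarasov \cite{KMT}, who rely on \cite{ALTZ} for the relations at general $h$.

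Our argument has three steps.
\begin{itemize}
\item If a bilinear combination of $T$-operators vanishes on $n-1$ sites, then on $n$ sites it is independent of the marked points and, for generic diagonal $h$, is a diagonal matrix.
\item A diagonal matrix that annihilates all symmetric tensors is zero. Hence every bilinear relation among the numbers (ii) holds for the operators (i). Commutativity is the simplest instance.
\item The numbers (ii) are $N$-fold integrals containing one Vandermonde determinant. Such integrals satisfy the bilinear identity by antisymmetry.
\end{itemize}
The proof covers all $N$, $n$, $h$ and $x_i$. It uses linear algebra, contour integration and the Cauchy determinant. It needs no Yang--Baxter equation, character theory or matrix integral, and no result about the KP hierarchy.

Several ingredients are borrowed. The removal of the marked points by the Leibniz rule, and the passage from equal to unequal spectral parameters, are taken from \cite[Section 4.2.2 and Appendix E]{ALTZ}. Separating basis vectors by a diagonal twist is the usual way to see that the Gaudin spectrum is simple for distant marked points. The change of variables in our appendix is the classical one from a rank-one perturbation to its eigenvalues, as in Jacobi's elliptic coordinates. The final antisymmetry argument is standard for eigenvalue integrals, and a similar interchange ends Appendix D of \cite{ALTZ}. What appears to be new is the reduction to symmetric tensors (Proposition \ref{prop:red}) by means of the commutator identity \eqref{comm}.

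\section{The Gaudin model and the matrix derivative}

Let $\mathbf e_a$ be the standard basis of $\CC^N$ and let $e_{ab}$ be the matrix units. For a matrix $A$, we write $A^{(i)}$ for its action on the $i$-th factor (site) of $(\CC^N)^{\otimes n}$. The permutation of sites $i\ne j$ is $\PP_{ij}=\sum_{a,b}e^{(i)}_{ab}e^{(j)}_{ba}$. The matrix derivatives
\[
\dd_i=\sum_{a,b=1}^N e^{(i)}_{ab}\,\frac{\p}{\p h_{ba}}
\]
act on functions of the matrix $h=(h_{ab})$ and commute with one another.

Call a scalar polynomial $f(h)$ \emph{invariant} if $f(UhU^{-1})=f(h)$ for all $U\in GL(N)$. For such $f$ put
\begin{equation}\label{T}
T_n[f]=(y_n+\dd_n)\cdots(y_1+\dd_1)f,\qquad f_n=\dd_n\cdots\dd_1 f,
\end{equation}
where $y_i=x-x_i$. The $T_n[f]$ are the $T$-operators of the model. They are polynomial in $h$ and the $y_i$. An operator on the first $n-1$ sites is understood to act as the identity on site $n$.

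For example, $\dd_i\tr h^2=2h^{(i)}$ and $\dd_jh^{(i)}=\PP_{ij}$, so for distinct $x_i$
\begin{equation}\label{H}
\frac{T_n[\tr h^2]}{y_1\cdots y_n}=\tr h^2+2\sum_{i=1}^n\frac{H_i}{x-x_i},
\qquad H_i=h^{(i)}+\sum_{j\ne i}\frac{\PP_{ij}}{x_i-x_j}.
\end{equation}
The $H_i$ are the Gaudin Hamiltonians.

The operator $f_n$ is the $n$-th differential of $f$: for any matrices $A_i$,
\begin{equation}\label{diff}
\tr\bigl(f_n(h)\,(A_1\otimes\dots\otimes A_n)\bigr)
=\p_{s_1}\cdots\p_{s_n}f(h+s_1A_1+\dots+s_nA_n)\big|_{s=0}.
\end{equation}
It follows that $f_n$ commutes with all permutations of the sites and, since $f$ is invariant, that
\begin{equation}\label{cov}
f_n(UhU^{-1})=U^{\otimes n}f_n(h)\,(U^{-1})^{\otimes n}.
\end{equation}

The next lemma describes what happens to a product of two $T$-operators when a site is added.

\begin{lemma}\label{lem:site}
Let $f,g$ be invariant polynomials, let $n\ge1$, and let $J=\sum_{i<n}\PP_{in}$ be the Jucys--Murphy element. Then
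\begin{align}
T_n[f]\,T_n[g]&=(y_n^2+y_n\dd_n)\bigl(T_{n-1}[f]\,T_{n-1}[g]\bigr)
+\bigl(T_n[f]\,T_n[g]\bigr)\big|_{y_n=0},\label{leib}\\
[h^{(n)},f_ng_n]&=[J,\ \dd_n(f_{n-1}g_{n-1})].\label{comm}
\end{align}
\end{lemma}

\begin{proof}
For operators $F,G$ on the first $n-1$ sites we have the Leibniz rule $\dd_n(FG)=(\dd_nF)G+F(\dd_nG)$. Expanding $(y_nF+\dd_nF)(y_nG+\dd_nG)$ gives \eqref{leib}.

Now write \eqref{cov} for $f_{n-1}$ with $U=1+\varepsilon e_{ba}$. The terms linear in $\varepsilon$ are
\[
\sum_c\Bigl(h_{ac}\frac{\p f_{n-1}}{\p h_{bc}}-\frac{\p f_{n-1}}{\p h_{ca}}\,h_{cb}\Bigr)
=\sum_{i<n}[e^{(i)}_{ba},f_{n-1}].
\]
Multiplying by $e^{(n)}_{ab}$ and summing over $a,b$, we get $[h^{(n)},f_n]=[J,f_{n-1}]$. The same holds for $g$. Since $J$ commutes with $f_n$ and $g_n$,
\[
[h^{(n)},f_ng_n]=[J,f_{n-1}]\,g_n+f_n\,[J,g_{n-1}]=[J,\ f_{n-1}g_n+f_ng_{n-1}].
\]
By the Leibniz rule this is \eqref{comm}.
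\end{proof}

\section{Bilinear relations and symmetric tensors}

Let $m=(m_1,\dots,m_N)\in\ZZ_{\ge0}^N$ and $n=\sum_a m_a$. A basis vector $\mathbf e_{a_1}\otimes\dots\otimes\mathbf e_{a_n}$ has \emph{weight} $m$ if each index $a$ occurs in it $m_a$ times. Let $w_m$ be the sum of all basis vectors of weight $m$. Up to a factor, it is the only symmetric tensor of this weight.

Suppose that $h=\diag(k_1,\dots,k_N)$. By \eqref{cov}, $f_n(h)$ commutes with $U^{\otimes n}$ for diagonal $U$, so it preserves weights. It also preserves symmetric tensors, because it commutes with permutations. Therefore
\begin{equation}\label{eig}
f_n(h)\,w_m=\Lambda_m(f)\,w_m
\end{equation}
for a number $\Lambda_m(f)$, which also depends on the $k_a$. For $n=0$ this means $\Lambda_0(f)=f(h)$.

When the $y_i$ are distinct, $w_m$ is in general not an eigenvector of $T_n[f]$. The numbers $\Lambda_m(f)$ nevertheless control the bilinear relations for all $y_i$.

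\begin{prop}\label{prop:red}
Let $(f^\alpha,g^\alpha)$ be finitely many pairs of invariant polynomials such that
\begin{equation}\label{hyp}
\sum_\alpha\Lambda_m(f^\alpha)\,\Lambda_m(g^\alpha)=0
\end{equation}
for all $m\in\ZZ_{\ge0}^N$ and all distinct $k_1,\dots,k_N$. Then
\[
B_n:=\sum_\alpha T_n[f^\alpha]\,T_n[g^\alpha]=0
\]
for all $n\ge0$, all $y_1,\dots,y_n$ and all matrices $h$.
\end{prop}

\begin{proof}
We use induction on $n$. By \eqref{hyp} with $m=0$, the invariant polynomial $B_0$ vanishes on matrices with distinct eigenvalues. These are dense, so $B_0=0$.

Assume that $B_{n-1}$ vanishes identically in $h$ and the $y_i$. By \eqref{leib}, $B_n$ does not depend on $y_n$. Conjugation by $\PP_{in}$ interchanges $y_i$ and $y_n$ in $B_n$, so $B_n$ does not depend on any $y_i$. Thus
\[
B_n=\sum_\alpha f^\alpha_n\,g^\alpha_n.
\]
By \eqref{comm}, this operator commutes with $h^{(n)}$. It commutes with permutations as well, and hence with every $h^{(i)}$.

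Take $h=\diag(k_1,\dots,k_N)$ with distinct $k_a$. The joint eigenspaces of $h^{(1)},\dots,h^{(n)}$ are the lines spanned by the basis vectors, so $B_n$ is a diagonal matrix. By \eqref{eig} and \eqref{hyp}, $B_nw_m=0$ whenever $\sum_a m_a=n$. Every basis vector occurs with coefficient $1$ in some $w_m$, so all diagonal entries of $B_n$ are zero. By \eqref{cov} and density, $B_n=0$ for every $h$.
\end{proof}

\begin{cor}\label{cor:comm}
For fixed $h$ and $x_1,\dots,x_n$, the operators $T_n[f]$, for all invariant polynomials $f$ and all values of $x$, commute with one another.
\end{cor}

\begin{proof}
For equal values of $x$, apply the proposition to the two pairs $(f,g)$ and $(g,-f)$. Next, $[\dd_i,\tr h]=1$ gives
\begin{equation}\label{dx}
\p_xT_n[f]=T_n[f\tr h]-(\tr h)\,T_n[f].
\end{equation}
So all $x$-derivatives of a $T$-operator are linear combinations of $T$-operators at the same $x$. By Taylor's formula, so is its value at any other point $x'$.
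\end{proof}

\section{The master $T$-operator as a tau-function}

\subsection{The bilinear identity}

Let $\bt=(t_1,t_2,\dots)$. We use the notation
\[
\xi(\bt,z)=\sum_{j\ge1}t_jz^j,\qquad
[z^{-1}]=\bigl(z^{-1},\tfrac12z^{-2},\tfrac13z^{-3},\dots\bigr),\qquad
E_{\bt}(h)=e^{\tr\xi(\bt,h)},
\]
so that
\begin{equation}\label{shift}
E_{\bt\pm[z^{-1}]}(h)=\det(1-h/z)^{\mp1}E_{\bt}(h).
\end{equation}
The master $T$-operator of \cite{ALTZ} is
\[
T^G(x,\bt)=T_n[E_{\bt}]=(x-x_n+\dd_n)\cdots(x-x_1+\dd_1)\exp\Bigl(\sum_{j\ge1}t_j\tr h^j\Bigr).
\]

\begin{theorem}[\cite{ALTZ}]\label{thm}
Let $N\ge1$ and $n\ge0$. For every complex $N\times N$ matrix $h$, all $x,x',x_1,\dots,x_n\in\CC$ and all $\bt,\bt'$,
\begin{gather}
[T^G(x,\bt),\,T^G(x',\bt')]=0,\label{main1}\\
\oint e^{\xi(\bt-\bt',z)}\,T^G(x,\bt-[z^{-1}])\,T^G(x,\bt'+[z^{-1}])\,dz=0,\label{main2}
\end{gather}
where the contour is a circle $|z|=R$ enclosing the spectrum of $h$.
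\end{theorem}

We prove these as identities of power series in $\bt,\bt'$. If $\xi(\bt,z)$ and $\xi(\bt',z)$ have radius of convergence greater than $R$, the series converge absolutely and uniformly on the contour, so the identities hold for these numerical values of the times too.

The Hirota equations are specializations of \eqref{main2}. Write $T$, $T^{i}$ and $T^{ij}$ for $T^G(x,\cdot)$ at $\bt$, $\bt+[z_i^{-1}]$ and $\bt+[z_i^{-1}]+[z_j^{-1}]$, where $|z_i|>R$. In \eqref{main2} replace $\bt$ by $\bt+[z_1^{-1}]+[z_2^{-1}]+[z_3^{-1}]$ and $\bt'$ by $\bt+[z_0^{-1}]$. The exponential becomes $(1-z/z_0)/\prod_{i=1}^3(1-z/z_i)$, and the three residues outside the contour give the Fay identity
\[
(z_0-z_1)(z_2-z_3)T^{01}T^{23}+(z_0-z_2)(z_3-z_1)T^{02}T^{13}+(z_0-z_3)(z_1-z_2)T^{03}T^{12}=0.
\]
Letting $z_0\to\infty$, and then $z_3\to\infty$ with the help of \eqref{dx}, we obtain the other two forms stated in \cite{ALTZ}:
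\begin{gather*}
(z_2-z_3)T^1T^{23}+(z_3-z_1)T^2T^{13}+(z_1-z_2)T^3T^{12}=0,\\
T^2\p_xT^1-T^1\p_xT^2+(z_1-z_2)(T\,T^{12}-T^1T^2)=0.
\end{gather*}

\subsection{Eigenvalues on symmetric tensors}

To apply Proposition \ref{prop:red} we need a formula for $\Lambda_m$. Let $\Delta(u_1,\dots,u_r)=\prod_{a<b}(u_b-u_a)$, and abbreviate $f(\diag(u_1,\dots,u_N))$ to $f(u)$.

\begin{lemma}\label{lem:int}
Let $k_1,\dots,k_N$ be distinct, let $\gamma_a$ be a small circle centered at $k_a$, and put $q(z)=\prod_a(z-k_a)^{m_a+1}$. There is a constant $c=c(m,k)$ such that, for every invariant polynomial $f$,
\begin{equation}\label{int}
\Lambda_m(f)=c\oint_{\gamma_1}\frac{du_1}{q(u_1)}\cdots\oint_{\gamma_N}\frac{du_N}{q(u_N)}\ \Delta(u)f(u).
\end{equation}
\end{lemma}

This is Cauchy's formula for the Taylor coefficients of $f$ along rank-one perturbations of $h$, written in terms of the perturbed eigenvalues. The calculation is in the appendix.

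\medskip\noindent\textbf{Example.} For $N=2$ and $m=(1,1)$, the integral is proportional to
\[
\Lambda_{(1,1)}(f)=\Bigl(\p_{k_1}\p_{k_2}+\frac{\p_{k_1}-\p_{k_2}}{k_1-k_2}\Bigr)f(k).
\]
This equals $2$ for $f=\tr h^2$ and $0$ for $f=\det h$, in agreement with $f_2=2\PP_{12}$ and $f_2=1-\PP_{12}$.

\subsection{Proof of the theorem}

The coefficients of $E_{\bt}$ are invariant polynomials, so \eqref{main1} is Corollary \ref{cor:comm}.

For \eqref{main2}, consider the following function of two matrices, where the contour is a large circle:
\[
K(h,h')=\frac{E_{\bt}(h)E_{\bt'}(h')}{2\pi i}\oint e^{\xi(\bt-\bt',z)}\,\frac{\det(z-h)}{\det(z-h')}\,dz.
\]
Fix a monomial in $\bt,\bt'$. Only finitely many powers of $z$ from the exponential contribute to it. Expanding the ratio of determinants at $z=\infty$, we see that its coefficient in $K$ is a finite sum $\sum_\alpha f^\alpha(h)g^\alpha(h')$ with invariant polynomials $f^\alpha,g^\alpha$. By \eqref{shift}, its coefficient on the left of \eqref{main2} is $2\pi i\sum_\alpha T_n[f^\alpha]T_n[g^\alpha]$. By Proposition \ref{prop:red} and Lemma \ref{lem:int}, it therefore suffices to show that
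\begin{equation}\label{goal}
\oint\Delta(u)\Delta(v)K(u,v)\prod_{a=1}^N\frac{du_a\,dv_a}{q(u_a)q(v_a)}=0,
\end{equation}
where $u_a$ and $v_a$ both run over $\gamma_a$.

Put $W_{\bt}(u_1,\dots,u_r)=\Delta(u_1,\dots,u_r)\prod_{b}e^{\xi(\bt,u_b)}$, which is antisymmetric in its arguments. Evaluating $K(u,v)$ by the residues at the simple poles $z=v_a$ gives
\[
\Delta(u)\Delta(v)K(u,v)=\sum_{a=1}^N(-1)^{N-a}\,
W_{\bt}(u_1,\dots,u_N,v_a)\,W_{\bt'}(v_1,\dots,\widehat{v_a},\dots,v_N),
\]
where the hat marks an omitted argument. The $a$-th term changes sign when $u_a$ and $v_a$ are interchanged. In \eqref{goal} these two variables have the same contour and the same weight $1/q$, so each term integrates to zero. \qed

\section{Zeros of the eigenvalues and the Calogero--Moser system}

For completeness we recall how the Calogero--Moser description in \cite[Section 5]{ALTZ} follows from Theorem \ref{thm}; the connection between the two models was first found in \cite{MTV}. This section is not part of the proof of the theorem.

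We use the following result of Shiota \cite[Theorem and Corollary 1]{Shiota}, which extends work of Krichever \cite{Krichever}. Let $\tau(\bt)=\prod_{i=1}^n(t_1-x_i(t_2,t_3,\dots))$ be a KP tau-function whose initial zeros $x_i(0)$ are distinct. Put
\[
p_i=\tfrac12\p_{t_2}x_i,\qquad X=\diag(x_1,\dots,x_n),\qquad
Y_{ii}=-p_i,\qquad Y_{il}=\frac1{x_l-x_i}\quad(i\ne l).
\]
Then for $j\ge2$ the $t_j$-flow of $(x_i,p_i)$ has Hamiltonian $\tr Y^j$, and
\begin{equation}\label{shiota}
\tau(\bt)=\det\Bigl(-X_0+\sum_{j\ge1}jt_jY_0^{j-1}\Bigr),
\end{equation}
where the subscript $0$ denotes initial values. (Shiota's matrix is $-Y$.)

Let $h=\diag(k_1,\dots,k_N)$, let the marked points be distinct, and take a common eigenvector of the $T$-operators of weight $m$. Let $\tau(\bt)$ be the eigenvalue of $E_{\bt}(h)^{-1}T^G(0,\bt)$ on it. By \eqref{shift} and \eqref{main2}, $\tau$ is a tau-function. Since $e^{-t_1\tr h}\,\dd_i\,e^{t_1\tr h}=\dd_i+t_1$, the time $t_1$ plays the role of $x$. Thus $\tau$ is monic of degree $n$ in $t_1$, and its initial zeros are the marked points.

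By \eqref{H}, the term linear in $t_2$ shows that $(Y_0)_{ii}=-p_i(0)$ is the eigenvalue of $H_i$. The coefficient of $t_1^{n-1}$ in $E_{\bt}^{-1}T^G(0,\bt)$ is $\sum_i\bigl(-x_i+\sum_{j\ge2}jt_j(h^{(i)})^{j-1}\bigr)$. Comparing it with \eqref{shiota}, we find
\[
\tr Y_0^j=\sum_{a=1}^Nm_ak_a^j\qquad(j\ge1).
\]
So the Lax matrix built from the marked points and the Gaudin eigenvalues has eigenvalues $k_a$ with multiplicities $m_a$.

\section{Concluding remarks}

The KP hierarchy entered only in the last step of the proof. Proposition \ref{prop:red} applies to any bilinear relation, and Lemma \ref{lem:int} explains why the Pl\"ucker relations arise. For a $GL(N)$ character $\chi_\lambda$ we have $\Delta(u)\chi_\lambda(u)=\pm\det(u_a^{\lambda_b+N-b})$, with a sign depending only on $N$. Hence
\[
\Lambda_m(\chi_\lambda)=\pm c\,\det_{1\le a,b\le N}\ \oint_{\gamma_a}\frac{z^{\lambda_b+N-b}}{q(z)}\,dz.
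\]
These numbers are the maximal minors of a single $N\times\infty$ matrix, up to a common factor. They satisfy the quadratic Pl\"ucker relations, and by Proposition \ref{prop:red} so do the higher transfer matrices $T_n[\chi_\lambda]$. For $h=0$ and $N\ge n$, the identification in \cite{KMT} turns this statement and Corollary \ref{cor:comm} into the Pl\"ucker and commutativity relations of \cite[Theorem 1.3]{KP}.

\section*{Appendix: Proof of Lemma \ref{lem:int}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Let $h=\diag(k_1,\dots,k_N)$. Let $\rho$ be a column vector with entries $\rho_a$, and let $\row=(1,\dots,1)$. Write $\rho^m=\prod_a\rho_a^{m_a}$, $m!=\prod_am_a!$ and $|m|=\sum_am_a$. We have $\rho^{\otimes n}=\sum_{|m|=n}\rho^mw_m$ and $(\row)^{\otimes n}w_m=n!/m!$. So Taylor's formula, \eqref{diff} and \eqref{eig} give
\[
f(h+\rho\,\row)=\sum_{n\ge0}\frac1{n!}\,(\row)^{\otimes n}f_n(h)\,\rho^{\otimes n}
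=\sum_m\Lambda_m(f)\frac{\rho^m}{m!}.
\]
By Cauchy's formula,
\begin{equation}\label{cauchy}
\Lambda_m(f)=\frac{m!}{(2\pi i)^N}\oint_{|\rho_1|=\dots=|\rho_N|=\varepsilon}
\frac{f(h+\rho\,\row)}{\rho^m}\,\frac{d\rho_1}{\rho_1}\wedge\dots\wedge\frac{d\rho_N}{\rho_N}.
\end{equation}

We substitute
\begin{equation}\label{subst}
\rho_a=(u_a-k_a)\,r_a(u),\qquad r_a(u)=\prod_{b\ne a}\frac{k_a-u_b}{k_a-k_b},\qquad |u_a-k_a|=\varepsilon.
\end{equation}
For small $\varepsilon$ we have $|r_a-1|<1$. Replacing $r_a$ by $1+s(r_a-1)$, $0\le s\le1$, therefore gives a homotopy in $(\CC\setminus\{0\})^N$ between the torus in \eqref{cauchy} and the cycle \eqref{subst}. The integrand is a holomorphic $N$-form there, hence closed, so the two cycles give the same integral.

It remains to express the integrand through $u$. The polynomial
\[
\det(z-h-\rho\,\row)=\prod_b(z-k_b)-\sum_a\rho_a\prod_{b\ne a}(z-k_b)
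\]
agrees with $\prod_b(z-u_b)$ at $z=k_1,\dots,k_N$, by \eqref{subst}. Both are monic of degree $N$, so they are equal. Thus $h+\rho\,\row$ has the distinct eigenvalues $u_b$, and $f(h+\rho\,\row)=f(u)$.

Each $\rho_a$ is a constant multiple of $\prod_b(u_b-k_a)$. Hence $\rho^m$ is a constant multiple of $\prod_{a,b}(u_b-k_a)^{m_a}$, and the Jacobian is a Cauchy determinant:
\[
\det_{a,b}\frac{\p\log\rho_a}{\p u_b}=\det_{a,b}\frac1{u_b-k_a}
=\pm\frac{\Delta(k)\Delta(u)}{\prod_{a,b}(u_b-k_a)}.
\]
Inserting these three expressions in \eqref{cauchy} gives \eqref{int}. \qed

\end{document}
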